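\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{\,{\rm d}}
\def\eps{\varepsilon}
\def\al{{\boldsymbol\alpha}}\def\be{{\boldsymbol\beta}}
\def\E{\mathop{\mathbb E}}
\def\cD{\mathcal D}\def\cP{\mathcal P}\def\cH{\mathcal H}\def\cI{\mathcal I}
\def\mes{{\rm mes}}

\begin{document}
\title[Weyl sums on H\"older graphs]{The main conjecture for Weyl sums on H\"older graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge 2$, and let $g(\beta_2,\ldots,\beta_k)$ be H\"older continuous of order $1/j$ in
$\beta_j$ for each $j$. We prove that, for all $s>0$ and $\eps>0$,
\[
\int_{[0,1)^{k-1}}\biggl|\sum_{1\le x\le X}e(g(\be)x+\beta_2x^2+\ldots+\beta_kx^k)\biggr|^{2s}\d\be
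\ll X^{s+\eps}+X^{2s-(k^2+k-2)/2}.
\]
The case $g=0$ is a recent theorem of Wooley. For $k\ge 3$ we also establish the extended main
conjecture in Vinogradov's mean value theorem, for all $s>0$, on neighbourhoods of the graph of $g$
of every thickness at least $1/X$.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to show that the sharp mean value estimate for Weyl sums without linear
term persists when the linear coefficient is a rough function of the other coefficients. Let
$k\ge 2$, let $X$ be a large integer, and put
\[
F(\al;X)=\sum_{1\le x\le X}e(\alpha_1x+\ldots+\alpha_kx^k),
\]
where $e(z)={\rm e}^{2\pi{\rm i}z}$. We write $\al=(\alpha_1,\be)$, with
$\be=(\beta_2,\ldots,\beta_k)$, and we set $t_l=l(l+1)/2$ and $t=t_k$. Vinogradov's mean value
theorem, in the form proved by Bourgain, Demeter and Guth \cite{BDG} and Wooley \cite{W16,W19},
asserts that for $s>0$ one has
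\begin{equation}\label{vmvt}
\int_{[0,1)^k}|F(\al;X)|^{2s}\d\al\ll X^\eps(X^s+X^{2s-t}).
\end{equation}

When $2\le l\le k$ and $C>0$, denote by $\cH_l(C)$ the set of Borel functions
$g:[0,1]^{k-1}\to\mathbb R$ such that
\begin{equation}\label{holder}
|g(\be)-g(\be')|\le C\sum_{j=2}^l|\beta_j-\beta'_j|^{1/j}
\quad\text{whenever $\beta_j=\beta_j'$ for all $j>l$.}
\end{equation}
The principal case is $l=k$, in which \eqref{holder} is imposed for all $\be$ and $\be'$. We study
the mean value
\[
\cI_s(g;X)=\int_{[0,1)^{k-1}}|F(g(\be),\be;X)|^{2s}\d\be .
\]

\begin{theorem}\label{thm1}
Let $k\ge 2$ and $s>0$. Then, uniformly for $g\in\cH_k(C)$, one has
\begin{equation}\label{main}
\cI_s(g;X)\ll X^{s+\eps}+X^{2s-(k^2+k-2)/2}.
\end{equation}
\end{theorem}

Neither term in \eqref{main} can be reduced by a power of $X$, whatever the shape of the graph.
Indeed, when $s\ge 1$, the average of $\cI_s(g+\theta;X)$ over $\theta\in[0,1)$ is at least $X^s$.
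If $g(\mathbf 0)=0$, moreover, then by \eqref{holder} the box $0\le\beta_j\le cX^{-j}$ contributes
$\gg X^{2s-t+1}$ for small $c>0$, and $t-1=(k^2+k-2)/2$.

The case $g=0$ of Theorem \ref{thm1} is the main theorem of Wooley \cite{W26a}, which followed
partial results in \cite{W15,BW}. Those arguments count the solutions of a Diophantine system, and
for non-linear $g$ there is no such system. A direct application of \eqref{vmvt} gives
$\cI_t(g;X)\ll X^{t+1+\eps}$, and this misses \eqref{main} at the critical point $s=t-1$ by a factor
$X^{1-1/t}$. Moments of Weyl sums on curved sets have been studied by Chen and Shparlinski \cite{CS},
and by Demeter and Langowski \cite{DL}. The latter authors conjecture square-root cancellation, with
arbitrary coefficients, on smooth hypersurfaces of non-zero curvature for $2s\le k(k-1)$, and they
obtain results in low degrees. For unweighted sums on graphs, Theorem \ref{thm1} gives the optimal
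range $2s\le k(k+1)-2$ in every degree, with no need for curvature or differentiability. It applies
to all functions that are H\"older continuous of order $1/2$, and so to a hemisphere equipped with the
measure ${\rm d}\be$.

Wooley \cite[\S8]{W23} has proposed an extended main conjecture, according to which the term $X^s$ in
\eqref{vmvt} may be multiplied by $\mes(\mathfrak B)$ when one integrates over a set $\mathfrak B$
that is not too small. For slabs in which $\alpha_k$ is restricted this is a small cap problem, for
which see Guth and Maldague \cite{GM} and Jeong and Oh \cite{JO}. Oh and Yeon \cite{OY} consider
restrictions on $\alpha_{k-1}$. We confirm the conjecture for a family of sets which joins
Theorem \ref{thm1}, at $\Delta=1/X$, to \eqref{vmvt}, at $\Delta=1/2$.

\begin{theorem}\label{thm2}
Let $k\ge 3$ and $s>0$. Suppose that $g\in\cH_k(C)$ and $X^{-1}\le\Delta\le 1/2$, and let
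$\mathfrak B$ be the set of $\al\in[0,1)^k$ with $\|\alpha_1-g(\be)\|\le\Delta$. Then
\[
\int_{\mathfrak B}|F(\al;X)|^{2s}\d\al\ll X^\eps\bigl(\Delta X^s+X^{2s-k(k+1)/2}\bigr).
\]
\end{theorem}

When $\Delta=X^{-\theta}$ the critical exponent is $s=t-\theta$. Even for $g=0$, interpolation
between \cite{W26a} and \eqref{vmvt} loses a factor $X^{\theta(1-\theta)}$ at this point.

One would like to dispense with the regularity of $g$ altogether. We are not able to do so. However,
square-root cancellation survives in at least two thirds of the range when regularity is assumed in
the single variable $\beta_2$.

\begin{theorem}\label{thm3}
Let $2\le l\le k$ and $0<s\le t(1-1/t_l)$. Then, uniformly for $g\in\cH_l(C)$, one has
$\cI_s(g;X)\ll X^{s+\eps}$.
\end{theorem}

Linear functions $g$ yield the following arithmetic consequence of Theorem \ref{thm1}.

\begin{corollary}\label{cor}
Let $s\in\mathbb N$, and fix $\varphi_j\in\mathbb R[x]$ of degree $j$ for $2\le j\le k$. Then the
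system
\[
\biggl|\sum_{i=1}^s\bigl(\varphi_j(x_i)-\varphi_j(y_i)\bigr)\biggr|\le 1\quad(2\le j\le k)
\]
has $O(X^{s+\eps}+X^{2s-(k^2+k-2)/2})$ integral solutions with $1\le x_i,y_i\le X$.
\end{corollary}

We take from \cite{W26a} the plan of shifting the variable of summation and then applying H\"older's
inequality and \eqref{vmvt}. One must then bound the $t$-th moment of the number of shifts that carry
$\al$ close to the graph. For $g=0$, Wooley deduces this bound from a two-dimensional mean value
theorem \cite{GZK,W26b}. Our substitute is an inequality for non-negative functions, proved in \S2
without Fourier analysis. In \S3 we apply it to graphs and prove Theorem \ref{thm3}, and in \S4 we
deduce Theorem \ref{thm1} and Corollary \ref{cor}. Theorem \ref{thm2} requires in addition a
concentration estimate. This is the subject of \S5, and the theorem is proved in \S6.

Statements involving $\eps$ are asserted for every $\eps>0$, and its value may change from line to
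line. Implicit constants may depend on $k$, $s$, $C$ and $\eps$. We write $\|\theta\|$ for the
distance from $\theta$ to $\mathbb Z$, and $\E$ for the average over a finite set. The length of an
interval $I$ is $|I|$, and $|S|_I=\sup_{y\in I}|S(y)|$. Finally, $\cP_l$ is the space of real
polynomials of degree less than $l$, equipped with Lebesgue measure.

\section{An auxiliary inequality for non-negative functions}
Let $I_0$ be a half-open interval, and let $\cD_a$ be the set of $2^a$ intervals obtained from it by
$a$ bisections. Write $\cD_b(I)$ for the set of members of $\cD_b$ contained in $I$. A \emph{tree} on
$I_0$ of order $l$, depth $n$ and constant $A\ge 1$ is a family of measurable functions
$W_I:\cP_l\to[0,\infty)$, indexed by $I\in\cD_0\cup\ldots\cup\cD_n$, having two properties. First, for
all $R,S\in\cP_l$,
\begin{equation}\label{T1}
W_I(R+S)\le A(1+|I||S|_I)^AW_I(R).
\end{equation}
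Second, when $I\in\cD_a$, $a\le b\le n$ and $H=2^{-b}|I_0|$, and $|S(y)|\ge 1$ throughout $I$, one has
\begin{equation}\label{T2}
H\int_0^{1/H}W_I(R+\tau S)\d\tau\le A|S|_I^A\E_{J\in\cD_b(I)}W_J(R).
\end{equation}

We make three observations. The functions indexed by the subintervals of a given $I$ form a tree, and
the substitution $R(y)\mapsto\lambda R(\lambda y+\mu)$ transports a tree to any other base interval.
Neither operation changes $A$. Next, by \eqref{T1} one has
$W_I(R)\ll|I|\int_0^{1/|I|}W_I(R+\tau)\d\tau$, so that \eqref{T2} with $S=1$ gives
\begin{equation}\label{crude}
W_I\ll_A2^{b-a}\E_{J\in\cD_b(I)}W_J\quad(I\in\cD_a).
\end{equation}
Lastly, suppose that $N$ is a norm on $\cP_l$ satisfying
\begin{equation}\label{norm}
N(S)\le B|J||S|_J\quad(J\in\cD_n,\ S\in\cP_l),
\end{equation}
and put $\omega=(1+N)^{-E}$ with $E>0$. Then the functions $\omega W_I$ form a tree whose constant
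depends only on $A$, $B$ and $E$. For $\omega(R+S)\le(1+N(S))^E\omega(R)$, while
$N(S)\le B|I||S|_I$ in \eqref{T1} and $N(\tau S)\le B|S|_I$ in \eqref{T2}.

\begin{lemma}\label{tree}
Let $k\ge 1$. Every tree of order $k$, depth $n$ and constant $A$ satisfies
\[
\int_{\cP_k}W_{I_0}^{t_k}\ll_{k,A,\eps}2^{\eps n}\E_{J\in\cD_n}\int_{\cP_k}W_J^{t_k}.
\]
\end{lemma}

The iteration in the proof is that of Guo, Li, Yung and Zorin-Kranich \cite{GLYZ}, which derives from
nested efficient congruencing \cite{W19}. Here \eqref{T2} takes the place of orthogonality.

\begin{proof}
When $k=1$, integrate \eqref{T2} with $S=1$. We therefore suppose that $k\ge 2$, that the lemma holds
for all smaller orders, and that $I_0=[0,1)$. Fix $A$, and call a tree normalised when
$\E_{J\in\cD_n}\int W_J^t\le 1$. Let $D(n)$ be the supremum of $\int W_{I_0}^t$ over normalised trees
of depth $n$. By \eqref{crude} we have $D(n)\ll 2^{tn}$. Put $\eta=\limsup n^{-1}\log_2D(n)$, and
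assume for a contradiction that $\eta>0$. By rescaling, a normalised tree satisfies
\begin{equation}\label{rescale}
\E_{I\in\cD_a}\int W_I^t\le D(n-a).
\end{equation}

We first pass to two separated intervals. Let $K=2^\kappa\ge 4$ and
$\Sigma=\sum_{I\in\cD_\kappa}W_I$. Then $W_{I_0}\ll\Sigma$ by \eqref{crude}, and
$\Sigma(R+\tau)\ll\Sigma(R)$ for $0\le\tau\le K$ by \eqref{T1}. Thus \eqref{T2} yields
\[
\int W_{I_0}^t\ll\int\frac1K\int_0^KW_{I_0}(R+\tau)\Sigma(R+\tau)^{t-1}\d\tau\d R
\ll\frac1K\int\Sigma^t,
\]
with constants independent of $K$. Also
$\Sigma\le 3\max_IW_I+K\max\min(W_{I_1},W_{I_2})$, where the second maximum is over distinct
non-adjacent $I_1,I_2\in\cD_\kappa$. Let $D^*(n)$ be the supremum of $\int\min(W_{I_1},W_{I_2})^t$
over such pairs and over normalised trees. Then by \eqref{rescale},
\[
D(n)\le C_0D(n-\kappa)+O_K(D^*(n)),
\]
with $C_0$ independent of $K$. Fix $\kappa$ so that $C_02^{-\kappa\eta/2}\le 1/2$, and allow constants
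henceforth to depend on $K$. If $D^*(n)\ll 2^{\eta'n}$ with $\eta/2\le\eta'<\eta$, then induction on
$n$ gives $D(n)\ll 2^{\eta'n}$, which is absurd. Hence $\limsup n^{-1}\log_2D^*(n)\ge\eta$.

When $0\le l<k$ and $a,b\in(0,1)$, and $n$ is large, consider
\[
\E_{I\in\cD_{\lfloor an\rfloor}(I_1)}\ \E_{J\in\cD_{\lfloor bn\rfloor}(I_2)}\int W_I^{t_l}W_J^{t-t_l}.
\]
Let $B_l(a,b;n)$ be its supremum over normalised trees and ordered pairs $I_1,I_2$ as above, and put
$\eta_l(a,b)=\limsup n^{-1}\log_2B_l(a,b;n)$. By \eqref{crude}, we have
$D^*(n)\ll 2^{t(a+b)n}B_l(a,b;n)$. Together with \eqref{rescale} and H\"older's inequality, this shows
that
\begin{equation}\label{apriori}
\eta-t(a+b)\le\eta_l(a,b)\le\eta\quad\text{and}\quad\eta_0(a,b)\le(1-b)\eta.
\end{equation}

Now let $1\le l<k$ and $a'=(k-l+1)b/l$. We claim that
\begin{equation}\label{step}
\eta_l(a,b)\le\eta_l(a',b)\quad\text{whenever $a\le a'<1$.}
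\end{equation}
Fix $I$ and $J$ as above, take $y_0\in J$, and put $Q(y)=(K(y-y_0))^{k-l}$. Then $1\le|Q|\le K^k$ on
$I$. For each $R\in\cP_k$, therefore, the functions $S\mapsto W_{I'}(R+QS)$ with $I'\subseteq I$ form
a tree on $I$ of order $l$ and constant $O(1)$. We truncate this tree at the intervals
$I'\in\cD_{\lfloor a'n\rfloor}(I)$. Define a norm on $\cP_l$ by $N(S)=2^{-la'n}|S|_{[0,1]}$. For the
intervals $I'$ just mentioned we have $|S|_{[0,1]}\ll|I'|^{1-l}|S|_{I'}$, whence
$N(S)\ll|I'||S|_{I'}$. So \eqref{norm} holds. With $\omega=(1+N)^{-At-k}$, the inductive hypothesis
gives
\begin{equation}\label{slice}
\int_{\cP_l}\bigl(\omega(S)W_I(R+QS)\bigr)^{t_l}\d S
\ll 2^{\eps n}\E_{I'}\int_{\cP_l}\bigl(\omega(S)W_{I'}(R+QS)\bigr)^{t_l}\d S.
\end{equation}
On the other hand, $|J||QS|_J\ll|J|^{k-l+1}|S|_{[0,1]}\ll N(S)$, so that by \eqref{T1},
\[
(1+N(S))^{-A}W_J(R)\ll W_J(R-QS)\ll(1+N(S))^AW_J(R).
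\]
Multiply \eqref{slice} by $W_J(R)^{t-t_l}$, integrate over $R$, and replace $R$ by $R-QS$. On either
side the integral over $S$ now separates, and is comparable to the volume of the unit ball of $N$. Thus
\[
\int W_I^{t_l}W_J^{t-t_l}\ll 2^{\eps n}\E_{I'}\int W_{I'}^{t_l}W_J^{t-t_l},
\]
and \eqref{step} follows.

In view of the identity $(k-l+1)t_l=(t-t_{k-l})+(k-l)t_{l-1}$, H\"older's inequality gives
\[
(k-l+1)\eta_l(a',b)\le\eta_{k-l}(b,a')+(k-l)\eta_{l-1}(a',b).
\]
Write $\xi_l(b)=\eta_l((k-l+1)b/l,b)$ for $1\le l<k$, and $\xi_0(b)=(1-b)\eta$. We have
$b\le(l+1)a'/(k-l)$, and also $a'\le(k-l+2)b/(l-1)$ when $l\ge 2$. For small $b$, we therefore deduce
from \eqref{step} and \eqref{apriori} that
\[
(k-l+1)\xi_l(b)\le\xi_{k-l}(a')+(k-l)\xi_{l-1}(b).
\]
The numbers $\lambda_l=\liminf_{b\to0}(\eta-\xi_l(b))/b$ are finite by \eqref{apriori}. They satisfy
$\lambda_0=\eta$ and
\[
\lambda_l\ge\frac1l\lambda_{k-l}+\frac{k-l}{k-l+1}\lambda_{l-1}\quad(1\le l<k).
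\]
On summing these inequalities, each of $\lambda_1,\ldots,\lambda_{k-1}$ acquires the coefficient $1$
on both sides. What remains is $0\ge(k-1)\eta/k$, the desired contradiction.
\end{proof}

\section{Shifts that return to the graph}
Let $g\in\cH_l(C)$. When $\mathbf c\in\{0,\frac12\}^{k-1}$, the function
$g(c_2+\|\beta_2-c_2\|,\ldots,c_k+\|\beta_k-c_k\|)$ agrees with $g$ on $\mathbf c+[0,\frac12]^{k-1}$.
We may therefore assume from now on that $g$ has period $1$ in each variable, and that
\eqref{holder} holds throughout $\mathbb R^{k-1}$. Unlabelled integrals are henceforth over
$[0,1)^k$.

Put $P_\al(y)=\alpha_1y+\ldots+\alpha_ky^k$. We identify $\al\in\mathbb R^k$ with the derivative
$R=P'_\al\in\cP_k$. For $z\in\mathbb Z$, let $T_z\al$ be the coefficient vector of
$P_\al(y+z)-P_\al(z)$, so that $(T_z\al)_j=R^{(j-1)}(z)/j!$. The map $T_z$ is given by a unimodular
integral matrix. Define
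\[
u(\al)=\alpha_1-g(\be),\quad u_z=u\circ T_z\quad\text{and}\quad\psi_Y(\theta)=Y(1+Y\|\theta\|)^{-2}.
\]
Let $Z=2^n$ satisfy $4X\le Z<8X$, and take $I_0=[0,Z)$. For $I\in\cD_0\cup\ldots\cup\cD_n$, put
\[
W_I(\al)=\frac1{|I|}\sum_{z\in I\cap\mathbb Z}\psi_{|I|}(u_z(\al))\quad\text{and}\quad
F_I(\al)=\sum_{x\in I\cap\mathbb Z}e(P_\al(x)).
\]
The letters $I$ and $J$ are reserved for these dyadic intervals, and $H$ denotes a power of $2$ with
$1\le H\le Z$. We write $\overline W_H=\E_{|I|=H}W_I$. Note that \eqref{vmvt} and a shift give
\begin{equation}\label{vmvtI}
\int|F_I|^{2t}\ll|I|^{t+\eps}.
\end{equation}

\begin{lemma}\label{returns}
For fixed $\alpha_{l+1},\ldots,\alpha_k$, the functions $W_I$ form a tree of order $l$ and constant
$O(1)$. Moreover, one has $\int W_I^{t_l}\ll Z^\eps$ for every $I$.
\end{lemma}

\begin{proof}
Let $|I|=Y$, $z\in I$ and $S\in\cP_l$. Adding $S$ to $R$ does not alter $(T_z\al)_j$ for $j>l$.
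Since $S^{(j-1)}(z)\ll Y^{1-j}|S|_I$, it follows from \eqref{holder} that
\begin{equation}\label{nearlin}
u_z(R+S)-u_z(R)-S(z)\ll Y^{-1}\sum_{j=2}^l(Y|S|_I)^{1/j}\ll Y^{-1}\bigl(1+(Y|S|_I)^{1/2}\bigr).
\end{equation}
As $\psi_Y(\theta+\theta')\le(1+Y|\theta'|)^2\psi_Y(\theta)$, we obtain \eqref{T1}.

Suppose next that $|S|\ge 1$ on $I$ and $H\le Y$. Put $m=|S|_I$ and $v(\tau)=u_z(R+\tau S)$. By
\eqref{nearlin} and the arithmetic-geometric mean inequality,
\[
|v(\tau)-v(\tau')-S(z)(\tau-\tau')|\le\tfrac12|\tau-\tau'|+O(m/Y).
\]
Since $1\le|S(z)|\le m$, the set of $\tau$ for which $v(\tau)$ lies in a given interval of length
$1/Y$ has measure $O(m/Y)$. Also $v(\tau)-v(0)\ll m/H$ for $0\le\tau\le 1/H$. Hence, for a suitable
constant $C'\ge 1$,
\[
\int_0^{1/H}\psi_Y(v(\tau))\d\tau\ll m\int_{|\theta|\le C'm/H}\psi_Y(v(0)+\theta)\d\theta.
\]
If $\|v(0)\|\ge 2C'm/H$, the last integral is $O(m/(HY\|v(0)\|^2))$. Otherwise it is $O(m)$, because
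$\int_0^1\psi_Y\le 2$, and then $1+H\|v(0)\|\ll m$. In both cases we find that
\[
H\int_0^{1/H}\psi_Y(v(\tau))\d\tau\ll m^4\psi_H(v(0)).
\]
Averaging over $z\in I$ confirms \eqref{T2}.

Finally, the norm $N(S)=|S|_{I_0}/\Lambda$ on $\cP_l$ satisfies \eqref{norm} with $B=1$ when
$\Lambda$ is large. Apply Lemma \ref{tree} to the part of the tree below $I$, multiplied by
$(1+N)^{-k-1}$. Divide by the volume of the unit ball of $N$, and let $\Lambda\to\infty$. Since $W_I$
is periodic, and $W_J\le 1$ when $|J|=1$, we obtain
$\int_{[0,1)^l}W_I^{t_l}\d\alpha_1\cdots{\rm d}\alpha_l\ll Z^\eps$. It remains to integrate over the
other variables.
\end{proof}

When $g=0$ and $l=k$, this gives an elementary proof of \cite[Lemma 2.1]{W26a}. The next lemma is an
analytic version of the shifting argument in \cite[Lemma 3.1]{W26a}.

\begin{lemma}\label{shift}
When $s\ge 1$, one has
\[
\int|F(\al;X)|^{2s}\psi_H(u(\al))\d\al\ll
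X^\eps\sup_\theta\int|F_{I_0}(\alpha_1+\theta,\be)|^{2s}\,\overline W_H(\al)\d\al.
\]
\end{lemma}

\begin{proof}
When $0\le z<Z/2$, we have $(z,z+X]\subset I_0$, and so by orthogonality
\[
|F(T_z\al;X)|=\biggl|\sum_{z<x\le z+X}e(P_\al(x))\biggr|
\le\int_0^1|F_{I_0}(\alpha_1+\theta,\be)|\min(X,\|\theta\|^{-1})\d\theta.
\]
Replace $\al$ by $T_z\al$ in the integral to be estimated, insert this bound, and average over $z$.
The average of $\psi_H(u_z(\al))$ is at most $2\overline W_H(\al)$. The lemma follows from H\"older's
inequality in $\theta$, since $\int_0^1\min(X,\|\theta\|^{-1})\d\theta\ll\log X$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm3}]
By H\"older's inequality we may take $s=t(1-1/t_l)$. As a function of $\alpha_1$, the sum $F(\al;X)$
is reproduced by convolution with a de la Vall\'ee Poussin kernel, and this kernel is $O(\psi_Z)$.
Hence
\[
|F(g(\be),\be;X)|^{2s}\ll\int_0^1|F(\alpha_1,\be;X)|^{2s}\psi_Z(\alpha_1-g(\be))\d\alpha_1.
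\]
We apply Lemma \ref{shift} with $H=Z$. Since $s/t+1/t_l=1$, we conclude from \eqref{vmvtI} and
Lemma \ref{returns} that
\[
\cI_s(g;X)\ll X^\eps\biggl(\int|F_{I_0}|^{2t}\biggr)^{s/t}\biggl(\int W_{I_0}^{t_l}\biggr)^{1/t_l}
\ll X^{s+\eps}.\qedhere
\]
\end{proof}

\section{Moments above the critical exponent}
We remove the factor $X^\eps$ for $s>t-1$ by the circle method, much as in \cite[\S4]{W26a}.

\begin{proof}[The proof of Theorem \ref{thm1}]
Theorem \ref{thm3} with $l=k$ covers $s\le t-1$, so suppose that $s>t-1$. By
\cite[Theorem 1.6]{W12}, there is a number $\sigma=\sigma(k)\in(0,\frac12)$ with the following
property. If $|F(\al;X)|\ge X^{1-\sigma}$, then there are integers $q,a_1,\ldots,a_k$, having no
common factor, with $1\le q\le X^{1/4}$ and $|q\alpha_j-a_j|\le X^{1/4-j}$ for $1\le j\le k$. For such
$\al$, \cite[Theorems 7.1--7.3]{Vau} give
\[
F(\al;X)\ll Xq^{\eps-1/k}\biggl(1+\sum_{j=1}^kX^j|\alpha_j-a_j/q|\biggr)^{-1/k}+X^{1/4}.
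\]
The term $X^{1/4}$ may be absorbed on the left hand side. On discarding the summand with $j=1$, we
obtain a bound independent of $\alpha_1$ and $a_1$. The points $\be$ with
$|F(g(\be),\be;X)|\ge X^{1-\sigma}$ therefore contribute to $\cI_s(g;X)$ an amount
\[
\ll X^{2s}\sum_{q=1}^\infty q^{k-1-2s/k+\eps}\prod_{j=2}^k\int_{\mathbb R}
(1+X^j|\theta|)^{-2s/(k^2-k)}\d\theta\ll X^{2s-t+1}.
\]
Here the sum and the integrals converge because $2s>k^2+k-2\ge k^2$. The remaining points contribute
at most $X^{(1-\sigma)(2s-2t+2)}\cI_{t-1}(g;X)\ll X^{2s-t+1}$.
\end{proof}

\begin{proof}[The proof of Corollary \ref{cor}]
The Fourier transform of $\max(0,1-2|\gamma|)$ is non-negative, and is $\gg 1$ on $[-1,1]$. So the
number of solutions is
\[
\ll\int_{[-1,1]^{k-1}}\biggl|\sum_{1\le x\le X}
e(\gamma_2\varphi_2(x)+\ldots+\gamma_k\varphi_k(x))\biggr|^{2s}\d\boldsymbol\gamma.
\]
The coefficients $\be$ of $x^2,\ldots,x^k$ in the phase are related to $\boldsymbol\gamma$ by an
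invertible triangular matrix. The coefficient of $x$ is thus a linear function of $\be$. Cover the
range of $\be$ by $O(1)$ integral translates of $[0,1)^{k-1}$, and apply Theorem \ref{thm1} to each.
\end{proof}

\section{A concentration estimate}
In this section and the next we suppose that $k\ge 3$ and $l=k$, and we put $r=t-k=k(k-1)/2$. Write
$U_I=|F_I|^2/|I|$ and $\overline U_H=\E_{|I|=H}U_I$. Both $\overline U_H$ and $\overline W_H$ are
averages of $Z/H$ functions, and we show that they are rarely large.

\begin{lemma}\label{conc}
Let $V$ denote either $U$ or $W$. For each $\eps>0$, there is a number $M_0=M_0(k,C,\eps)\ge 1$ such
that
\[
\int_{\{\overline V_H>M_0\}}\overline V_H^{\,t}\ll Z^\eps(H/Z)^r.
\]
\end{lemma}

We use the decoupling theorem \cite[Theorem 1.2]{BDG} in degree $k-1$, in the following standard local
form. Let $h_1,\ldots,h_K$ be finite exponential sums on $\mathbb R^{k-1}$, the frequencies of $h_i$
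lying within $O(K^{1-k})$ of the arc $\{(\theta,\ldots,\theta^{k-1}):i-1\le K\theta\le i\}$. Let
$w(\mathbf x)=(1+|\mathbf x|/K^{k-1})^{-E}$, with $E$ a sufficiently large constant. Then
\begin{equation}\label{dec}
\biggl(\int_{\mathbb R^{k-1}}\Bigl|\sum_ih_i\Bigr|^{2r}w\biggr)^{1/r}
\ll K^\eps\sum_i\biggl(\int_{\mathbb R^{k-1}}|h_i|^{2r}w\biggr)^{1/r}.
\end{equation}
Our argument combines the high-low method (see \cite{GMW,GM}), the approximation of a cone by
cylinders \cite{PS}, and the induction behind refined decoupling \cite{GIOW}. Decoupling for cones is
applied to the high frequencies of a square function in a similar way in \cite{GM,JO}.

\begin{proof}
Fix an even real Schwartz function $\phi_0$, positive on $[-1,1]$, such that $\phi=\phi_0^2$ has
integral $1$ and $\widehat\phi_0$ is supported in $[-\frac12,\frac12]$. For $I=[y_I,y_I+H)$ and
$\mathbf c\in\mathbb R^k$, put
\[
S_{I,\mathbf c}(y)=H^{-1}\sum_{j=0}^{k-1}c_j\bigl((y-y_I)/H\bigr)^j.
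\]
When the $c_j$ are independent with density $\phi$, let $\Phi_I$ be the distribution of
$S_{I,\mathbf c}$, and let $\lambda_H$ be that of the constant polynomial $c_0/H$. For powers of two
$H'\le H$, we then have
\begin{equation}\label{two}
V_I\ll V_I*\Phi_I\quad\text{and}\quad
V_I*\lambda_{H'}\ll\E_{J\subseteq I,\,|J|=H'}V_J*\lambda_{H'}.
\end{equation}
For $V=W$ these bounds follow from \eqref{T1} and \eqref{T2}. For $V=U$, the first follows from
Cauchy's inequality and Plancherel's theorem, since
$\mathbf c\mapsto F_I(R+S_{I,\mathbf c})\prod_j\phi_0(c_j)$ has Fourier support of bounded measure.
The second holds because $(F_J\overline{F_{J'}})*\lambda_{H'}=0$ unless $J$ and $J'$ are equal or
adjacent.

By an \emph{$H$-average} we mean a function $G=\E_{|I|=H}G_I$, where $G_I=V_I*\mu_I$ and the $\mu_I$
are arbitrary probability measures. Then $0\le G\le H$, and $\int G_I^t\ll Z^\eps$ by \eqref{vmvtI} or
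Lemma \ref{returns}. Let $\Theta(H,M)$ be the supremum of $\mes\{G>M\}$ over all $H$-averages. Fix a
small $\delta>0$, let $K$ be a power of $2$ with $Z^\delta\le K<2Z^\delta$, and put $H'=\max(H/K,1)$.
We shall prove that for $H\ge 2$ and $M>0$,
\begin{equation}\label{rec}
\Theta(H,M)\le\Theta(H',c_1M)+\Theta(H,KM)+O_\delta\bigl(K^{O(1)}(H/Z)^rM^{-t}\bigr).
\end{equation}
Here $c_1\in(0,1)$ is a constant, and the exponent $O(1)$ depends only on $k$.

This suffices. Indeed, suppose that $M\ge M_0=c_1^{-\lceil1/\delta\rceil}$, and iterate \eqref{rec}.
Since $\Theta(H,M)=0$ for $M\ge H$, each branch ends once either of the first two terms has been chosen
$\lceil1/\delta\rceil$ times. Hence $\Theta(H,M)\ll_\delta K^{O(1)}(H/Z)^rM^{-t}$. The lemma follows
on summing over dyadic values of $M\le H$, with $\delta$ small in terms of $\eps$.

We turn to \eqref{rec}. Let $G$ be an $H$-average, and let $G'_I$ be equal to $G_I$ where $G_I>cM$,
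and to $0$ elsewhere. If the constant $c$ is small enough, then by \eqref{two} the function
$h=\E_IG'_I*\Phi_I$ satisfies $h\gg M$ wherever $G>M$. Let $\chi$ be a Schwartz function with
$\widehat\chi=1$ on $[-1,1]$, and define
\[
Lh(R)=\int_{\mathbb R}h(R-\tau/H')\chi(\tau)\d\tau.
\]
Since $\chi(\tau)\ll\sum_{i\in\mathbb Z}(1+|i|)^{-2}\phi(\tau-i)$, the second bound in \eqref{two}
shows that $Lh\ll G^{(1)}$ for some $H'$-average $G^{(1)}$. On putting $f=h-Lh$, we therefore have
\[
\{G>M\}\subseteq\{G^{(1)}>c_1M\}\cup\{|f|>c_1M\}
\]
for a suitable $c_1$. We shall construct an $H$-average $G^{(2)}$ for which
\begin{equation}\label{high}
\int|f|^{2r}(G^{(2)})^{1-r}\ll_\delta K^{O(1)}(H/Z)^rM^{1-k}.
\end{equation}
As $r+k=t$, the set on which $|f|>c_1M$ and $G^{(2)}\le KM$ then has measure
$\ll_\delta K^{O(1)}(H/Z)^rM^{-t}$, and \eqref{rec} follows.

Write $f=\E_If_I$, with $f_I=(1-L)(G'_I*\Phi_I)$. We regard a frequency $\mathbf n\in\mathbb Z^k$ as
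a linear form on $\cP_k$, so that $\mathbf n(1)=n_1$. The frequencies of $f_I$ satisfy
\begin{equation}\label{freq}
|n_1|\ge H/K\quad\text{and}\quad\bigl|\mathbf n\bigl(((y-y_I)/H)^j\bigr)\bigr|\le H\quad(0\le j<k).
\end{equation}
We split all of the $f_I$ into $O(K^k)$ pieces, using a smooth partition of unity in $n_1$ at scale
$H/K^k$. It is enough to prove \eqref{high} for each piece, and so we may suppose in addition that
$|n_1-N|\le H/K^k$ for a fixed real number $N$ with $|N|\ge H/(2K)$.

Let $\nu_I$ be the distribution of $S_{I,\mathbf c}$ when $\mathbf c$ has density proportional to
$(1+|\mathbf c|/K^k)^{-k-1}$. Put $m_I=G'_I*\nu_I$ and $G^{(2)}=\E_IG_I*\nu_I$. In the coordinates
$\mathbf c$, the kernel producing $f_I$ from $G'_I$ is $O((1+|\mathbf c|/K^k)^{-k-1})$. Thus
\begin{equation}\label{major}
f_I\ll K^{k^2}m_I\quad\text{and}\quad m_I(R+S)\ll(1+H|S|_I/K^k)^{k+1}m_I(R).
\end{equation}
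For longer intervals $J$, let $f_J$ and $m_J$ be the sums of $f_I$ and $m_I$ over $I\subseteq J$ with
$|I|=H$. Each $m_J$ is either positive everywhere or identically zero, and terms of the latter kind
are omitted below.

Suppose that $J=[y_J,y_J+Y)$ with $Y\ge K^kH$, and divide $J$ into $K$ equal parts $J_1,\ldots,J_K$.
For $\mathbf x\in\mathbb R^{k-1}$, put
\[
S_{\mathbf x}(y)=N^{-1}\sum_{j=1}^{k-1}x_j\bigl((y-y_J)/Y\bigr)^j.
\]
Let $I\subseteq J$ and $\theta=(y_I-y_J)/Y$. By \eqref{freq} and the binomial theorem, each frequency
of $\mathbf x\mapsto f_I(R+S_{\mathbf x})$ has $j$-th coordinate
\[
(n_1/N)\theta^j+O(KH/Y)=\theta^j+O(K^{1-k}).
\]
So \eqref{dec} applies with $h_i(\mathbf x)=f_{J_i}(R+S_{\mathbf x})$. Since $m_J=\sum_im_{J_i}$,
H\"older's inequality gives
\[
m_J(R)^{1-r}\int_{\mathbb R^{k-1}}|f_J(R+S_{\mathbf x})|^{2r}w\d\mathbf x
\ll K^\eps\sum_im_{J_i}(R)^{1-r}\int_{\mathbb R^{k-1}}|f_{J_i}(R+S_{\mathbf x})|^{2r}w\d\mathbf x.
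\]
We have $H|S_{\mathbf x}|_J\ll K|\mathbf x|$. By \eqref{major}, translation by $\pm S_{\mathbf x}$
therefore changes $m_J$ and $m_{J_i}$ by a factor $O((1+|\mathbf x|/K^{k-1})^{k+1})$. Take
$E\ge(k+1)r+k$, integrate over $\al\in[0,1)^k$, and replace $R$ by $R-S_{\mathbf x}$. We obtain
\[
\int|f_J|^{2r}m_J^{1-r}\ll K^\eps\sum_i\int|f_{J_i}|^{2r}m_{J_i}^{1-r}.
\]
Starting from $I_0$, at most $1/\delta$ applications of this bound lead to intervals of length less
than $K^kH$. On those we use the first bound in \eqref{major}, and so
\[
\int|f_{I_0}|^{2r}m_{I_0}^{1-r}\ll_\delta K^{O(1)}\sum_{|I|=H}\int m_I^{r+1}.
\]
Finally, $\int m_I^{r+1}\le\int(G'_I)^{r+1}\ll M^{1-k}\int G_I^t\ll Z^\eps M^{1-k}$. Since
$f=(H/Z)f_{I_0}$ and $G^{(2)}\ge(H/Z)m_{I_0}$, we arrive at \eqref{high}.
\end{proof}

\section{Neighbourhoods of a graph}
We now combine Lemma \ref{conc} with a decomposition of the type introduced by Bourgain and Guth
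\cite{BG}. Fix $\eps>0$, let $M_0$ be as in that lemma for both $U$ and $W$, and let $M_1$ be a
sufficiently large constant multiple of $M_0$. Put $\mathfrak N=\{\al\in[0,1)^k:\overline W_H>M_1\}$.

\begin{lemma}\label{exc}
One has
\[
\int_{\mathfrak N}|F_{I_0}|^{2t-2}\,\overline W_H\ll HZ^{t-2+O(\eps)}.
\]
\end{lemma}

\begin{proof}
Let $K$ now be a fixed power of $2$ with $\min(K,K^\eps)\ge 4k$. Divide an interval $J$ into $K$ equal
parts. Among the $2k$ parts carrying the largest sums there are $k$ that are pairwise non-adjacent.
Hence either $|F_J|\le 4k|F_{J'}|$ for some part $J'$, or else there are $k$ distinct, pairwise
non-adjacent parts $J_1,\ldots,J_k$ for which $|F_J|^2\le 4K^2B_{\mathbf J}$, where
$B_{\mathbf J}=\min_i|F_{J_i}|^2$. Starting from $I_0$, we iterate until the second alternative
occurs, or until the length reaches a value $Y_0$ with $H\le Y_0<KH$. Thus
\begin{equation}\label{broad}
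|F_{I_0}|^{2t-2}\ll Z^{O(\eps)}\biggl(\sum_{|J|=Y_0}|F_J|^{2t-2}
+\sum_Y\sum_{\mathbf J}B_{\mathbf J}^{t-1}\biggr).
\end{equation}
Here the common length $Y\ge H$ of the $J_i$ takes $O(\log Z)$ values, and for each of these there are
$O(Z/Y)$ tuples $\mathbf J$. By H\"older's inequality, \eqref{vmvtI} and Lemma \ref{returns}, the
first sum contributes $\ll Z^{1+O(\eps)}Y_0^{t-2}\ll HZ^{t-2+O(\eps)}$.

Fix $\mathbf J$, and write $\rho=Z/Y$. Let $\Psi$ be the distribution of the vector $\al$ with
$\alpha_j=c_j/(HZ^{j-1})$, where $c_1,\ldots,c_k$ are independent with density $\phi$. Convolution
with $\Psi$ annihilates all frequencies except those with $|n_j|\le HZ^{j-1}$ for every $j$. Suppose
that $x_i,y_i\in J_i$ and
\[
\biggl|\sum_{i=1}^k(x_i^j-y_i^j)\biggr|\le HZ^{j-1}\quad(1\le j\le k).
\]
Newton's identities give $\prod_m(y_i-x_m)\ll HZ^{k-1}$, and the separation of the $J_i$ then gives
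$x_i-y_i\ll H\rho^{k-1}$. Divide each $J_i$ into intervals of length $H$, and expand
$\prod_iF_{J_i}$ accordingly. With respect to $\Psi$, each resulting product is orthogonal to all but
$O(\rho^{k(k-1)})$ of the others. Since $\sum_{|I|=H}|F_I|^2=Z\overline U_H$, it follows that
\[
B_{\mathbf J}^k*\Psi\le\Bigl|\prod_iF_{J_i}\Bigr|^2*\Psi\ll\rho^{2r}Z^k\,\overline U_H^{\,k}*\Psi.
\]

Let $\Omega$ be equal to $\overline W_H^{\,r}$ where $\overline W_H>M_0$, and to $0$ elsewhere. By
\eqref{T1}, the translations with $|c_j|\le 1$ for all $j$ change $\overline W_H$ by a bounded factor.
Our choice of $M_1$ therefore ensures that $\overline W_H^{\,r}\ll\Omega*\Psi$ on $\mathfrak N$.
Separating the set on which $\overline U_H\le M_0$, and applying H\"older's inequality and
Lemma \ref{conc}, we obtain
\begin{align*}
\int_{\mathfrak N}B_{\mathbf J}^k\overline W_H^{\,r}
&\ll\rho^{2r}Z^k\int(\overline U_H^{\,k}*\Psi)\,\Omega\\
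&\ll\rho^{2r}Z^k\biggl(\int\Omega+\Bigl(\int_{\{\overline U_H>M_0\}}\overline U_H^{\,t}\Bigr)^{k/t}
\Bigl(\int\Omega^{t/r}\Bigr)^{r/t}\biggr)\ll\rho^{2r}Z^{k+\eps}(H/Z)^r.
\end{align*}
Also $\int B_{\mathbf J}^t\ll Y^{t+\eps}$ by \eqref{vmvtI}. As $t(1-1/r)+k/r=t-1$, a further
application of H\"older's inequality yields
\[
\int_{\mathfrak N}B_{\mathbf J}^{t-1}\overline W_H
\ll Z^{\eps}(Y^t)^{1-1/r}\rho^2Z^{k/r}(H/Z)=HZ^{t-2+\eps}\rho^{2-t+t/r}.
\]
There are $O(\rho)$ tuples of length $Y$. Since $k\ge 3$, we have $t\ge 6$ and $t/r\le 2$, so that
$3-t+t/r<0$. The lemma now follows from \eqref{broad}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm2}]
When $s\le t-1$, apply Theorem \ref{thm1} to $g+\theta$ and integrate over $|\theta|\le\Delta$. When
$s\ge t$, use \eqref{vmvt}. Suppose then that $t-1<s<t$, and choose $H$ with
$\Delta^{-1}\le H<2\Delta^{-1}$. The indicator function of $\mathfrak B$ is $O(\Delta\psi_H(u))$. The
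translation by $\theta$ in Lemma \ref{shift} merely replaces $g$ by $g+\theta$. It therefore suffices
to show, uniformly in $g$, that
\[
\int|F_{I_0}|^{2s}\,\overline W_H\ll Z^{O(\eps)}(Z^s+HZ^{2s-t}).
\]
By \eqref{vmvtI} and H\"older's inequality, the complement of $\mathfrak N$ contributes
$O(Z^{s+\eps})$. By Lemma \ref{exc} and the trivial bound $|F_{I_0}|\le Z$, the set $\mathfrak N$
contributes
\[
\ll Z^{2s-2t+2}\cdot HZ^{t-2+O(\eps)}=HZ^{2s-t+O(\eps)}.
\]
As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Some remarks on what remains open}
If no regularity were required of $g$, then Theorem \ref{thm1} would amount to the maximal estimate
\[
\int_{[0,1)^{k-1}}\sup_{\alpha_1}|F(\alpha_1,\be;X)|^{2t-2}\d\be\ll X^{t-1+\eps}.
\]
We have not proved this for any $k\ge 3$. By taking $g$ to depend only on
$\beta_{l+1},\ldots,\beta_k$ in Theorem \ref{thm3}, however, we do obtain
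\[
\int_{[0,1)^{k-l}}\biggl(\sup_{\alpha_1}\int_{[0,1)^{l-1}}|F(\al;X)|^{2s}
\d\alpha_2\cdots{\rm d}\alpha_l\biggr)\d\alpha_{l+1}\cdots{\rm d}\alpha_k\ll X^{s+\eps}
\]
for $2\le l\le k$ and $s\le t(1-1/t_l)$. Two questions raised in \cite{W26a} are also not settled by
our method. These concern the omission of a term of degree exceeding $1$, and the discrete restriction
estimate with arbitrary coefficients.

\end{document}
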